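\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newcommand{\f}{\mathfrak f}
\newcommand{\A}{\mathfrak A}
\newcommand{\Af}{{}_{\mathfrak A}\mathfrak f}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathfrak B}
\newcommand{\TT}{\mathbf T}
\newcommand{\BB}{\mathbf B}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bs}{\mathbf s}

\title[Quantum algebras with independent parameters]{Canonical bases and categorifications of quantum algebras with independent parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The multiparameter quantum algebras that have a canonical basis are classified, for parameters in an arbitrary totally ordered abelian group. They include algebras with a connected diagram that are not cocycle deformations of any one-parameter algebra. In the locally symmetric case the basis is realized by the indecomposable projective modules over a multigraded quiver Hecke algebra. As an application, Lusztig's basis is shown to be positive in bounded weights for non-symmetric Cartan data whose adjacent root lengths are equal or far apart.
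\end{abstract}
\maketitle

\section{Introduction}

The canonical basis of Lusztig \cite{Lu} and Kashiwara \cite{Ka91} is determined up to signs by three properties: it is integral, bar invariant and almost orthonormal. In symmetric type it also comes from the simple objects of a category, and so its structure constants are positive. Fan and Li \cite{FL} extended this theory to two-parameter quantum algebras, and realized the second parameter as a Tate twist. They also showed that this parameter enters only through a two-cocycle, and they recorded as open the problem of a canonical basis theory for multiparameter quantum algebras.

A multiparameter algebra is attached to a matrix $(q_{ij})$. A cocycle can change everything except the elements $q_{ii}$ and $q_{ij}q_{ji}$, so the problem is to let these vary independently. We write $q_{ij}q_{ji}=v^{2\,i\cdot j}$, where the exponents $i\cdot j$ lie in a totally ordered abelian group $\Gamma$. The order gives a meaning to almost orthonormality.

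In this paper we solve the problem for every such form and every order. We prove in Theorem \ref{main} that a canonical basis exists if and only if Lusztig's bilinear form is positive definite. This happens if and only if
\begin{itemize}
\item $i\cdot j\le0$ for $i\ne j$, and
\item for $i\ne j$ with $i\cdot i>0$, the ratio $-2\,i\cdot j/i\cdot i$ is a natural number or is infinite.
\end{itemize}
The basis is then unique up to signs and compatible with all Demazure subspaces. The infinite ratios are the main new case. They allow two adjacent vertices to carry algebraically independent parameters, which no cocycle deformation of a one-parameter algebra does.

We then categorify. Suppose that all $i\cdot i$ are positive, and that the two Cartan numbers of an edge agree whenever both are finite. Theorem \ref{cat} identifies the canonical basis with the indecomposable projective modules over a $\Gamma$-graded quiver Hecke algebra. In particular, multiplication and comultiplication are positive. For $\Gamma=\Z$ the hypothesis is that of symmetric type, under which Fan and Li prove positivity, and the theorem is that of Varagnolo--Vasserot \cite{VV} and Rouquier \cite{R12}.

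Specializing the parameters gives two results on Lusztig's own basis (Theorem \ref{classical}). In a fixed weight, finitely many formulas describe the canonical bases of all Cartan data. Moreover, positivity holds in that weight as soon as adjacent root lengths are equal or sufficiently far apart. Positivity fails for general non-symmetric data, for instance in type $G_2$, by examples of Yamane and Tsuchioka \cite{Ts}.

The earlier results closest to ours have one essential parameter on each connected diagram. Global bases for integral Borcherds--Cartan matrices are due to Jeong, Kang and Kashiwara \cite{JKK}; see also \cite{KS}. Cui \cite{Cui} constructed crystal bases for the algebras of \cite{FL}. Multiparameter algebras of Cartan type are studied in \cite{HPR}, and integral bases of multiparameter quantum groups in \cite{JMY}. The use of an ordered group is modelled on Hecke algebras with unequal parameters \cite{Lu03, BI}. Our proof removes the largest parameters first, and during that step treats the remaining vertices as framing vertices. The framing construction is borrowed from work on tensor products \cite{Li, We, FLan, FH}. The additional point is that the Demazure crystal of a framed basis element determines a smaller datum, to which induction applies.

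The categorification is by algebras, and we do not construct a model by perverse sheaves on a single variety. Its symmetry hypothesis cannot simply be dropped, because of $G_2$, but we do not claim that it is necessary. The constant in Theorem \ref{classical}(b) is made explicit only in rank two.

Section \ref{sec:f} defines the algebra and finds the obstruction to a canonical basis. Section \ref{sec:T} studies the framed space. The canonical basis is constructed in Section \ref{sec:B} and categorified in Section \ref{sec:R}. Section \ref{sec:S} returns to one parameter.

\setcounter{tocdepth}{1}
\tableofcontents

\section{The algebra $\f$}\label{sec:f}

\subsection{The parameters}
Let $\Gamma$ be a totally ordered abelian group. Let $\A=\bigoplus_{\gamma\in\Gamma}\Z v^\gamma$ be its group ring, $\K$ the field of fractions, and $\overline{v^\gamma}=v^{-\gamma}$. The degree of a nonzero element of $\A$ is its largest exponent. Degree and leading coefficient extend to $\K^\times$, and we order $\K$ by the sign of the leading coefficient. Let $\mathfrak m$ consist of $0$ and the elements of negative degree. Two nonzero elements of $\Gamma$ are in the same \emph{class} if the absolute value of each is bounded by a multiple of that of the other.

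A \emph{datum} is a finite set $I$ with a symmetric bilinear form $\Z^I\times\Z^I\to\Gamma$, written $\nu\cdot\nu'$. A vertex $i$ is \emph{real} if $i\cdot i>0$. Enlarging $\Gamma$, we assume that $i\cdot i\in2\Gamma$ for real $i$. We put $v_i=v^{i\cdot i/2}$ and define $[n]_i$ and $[n]_i^!$ as usual. If $i$ is not real, we put $[n]^!_i=1$.

\begin{defn}
A datum is \emph{admissible} if the following hold for all $i\ne j$.
\begin{itemize}
\item[(a)] $i\cdot j\le0$.
\item[(b)] If $i$ is real, then either $-2\,i\cdot j=n\,(i\cdot i)$ for some $n\in\N$, or $-2\,i\cdot j>n\,(i\cdot i)$ for all $n\in\N$.
\end{itemize}
In (b) we put $n_{ij}=n$ and $n_{ij}=\infty$ respectively.
\end{defn}

\subsection{The bialgebra $\f$}
On the free $\K$-algebra with generators $\theta_i$ $(i\in I)$, define a symmetric bilinear form by
\begin{equation}\label{form}
(\theta_{i_1}\cdots\theta_{i_n},\ \theta_{j_1}\cdots\theta_{j_n})=\sum_\pi\ \prod_{k<l,\ \pi(k)>\pi(l)}v^{i_k\cdot i_l},
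\end{equation}
where $\pi$ runs over the permutations with $j_{\pi(k)}=i_k$ for all $k$. Words of different weights are orthogonal. This is the form of \cite[1.2]{Lu}, normalized by $(\theta_i,\theta_i)=1$. It makes multiplication adjoint to the comultiplication $r$ for which the $\theta_i$ are primitive and $(x_1\otimes x_2)(y_1\otimes y_2)=v^{|x_2|\cdot|y_1|}x_1y_1\otimes x_2y_2$.

Let $\f=\f(I)=\bigoplus_{\nu\in\N^I}\f_\nu$ be the quotient by the radical. It is a twisted bialgebra. Applying the bar involution to \eqref{form} amounts to reversing one word and multiplying by a monomial that depends only on the weight. So $\f$ has a bar involution that fixes all words. We say that $i$ and $j$ \emph{commute} if $i\cdot j=0$; then $\theta_i\theta_j=\theta_j\theta_i$.

Put $\theta_i^{(n)}=\theta_i^n/[n]^!_i$. For a sequence $\bi=(i_1,\dots,i_k)$ in $I$, the \emph{Demazure submodule} $D(\bi)$ is the $\A$-span of the \emph{monomials} $\theta_{i_1}^{(a_1)}\cdots\theta_{i_k}^{(a_k)}$ with $a_1,\dots,a_k\in\N$. The integral form is $\Af=\sum_\bi D(\bi)$.

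\subsection{Deformation and comparison}
Let $\tau$ be a bimultiplicative map from $\Z^I\times\Z^I$ to an abelian group. Following \cite[Section 4]{FL}, extend scalars, multiply the product $xy$ by $\tau(|x|,|y|)$, and divide each term $x_1\otimes x_2$ of $r(x)$ by $\tau(|x_1|,|x_2|)$. The result is the algebra of the matrix
\[
q_{ij}=v^{i\cdot j}\,\tau(i,j)\,\tau(j,i)^{-1}.
\]
For a Cartan datum over $\Z$ and $\tau=t^{[\,,\,]}$, it is the two-parameter algebra of \cite{FL}, whose comultiplication is written with $v^{-1}$ in place of $v$. Every matrix with entries in a torsion-free abelian group arises in this way: adjoin square roots and take $v^{i\cdot j}=(q_{ij}q_{ji})^{1/2}$ and $\tau(i,j)=q_{ij}^{1/2}$.

The deformation keeps every homogeneous basis and multiplies its structure constants by values of $\tau^{\pm1}$. We therefore take $\tau=1$ from now on.

\subsection{The obstruction}

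\begin{defn}
A \emph{canonical basis} of $\Af_\nu$ is an $\A$-basis $\B_\nu$ such that
\[
\overline\beta=\beta,\qquad(\beta,\beta')\in\delta_{\beta\beta'}N_\beta+\mathfrak m\qquad(\beta,\beta'\in\B_\nu)
\]
for some positive integers $N_\beta$.
\end{defn}

The integers $N_\beta$ are needed only because $(\theta_i^n,\theta_i^n)=n!$ when $i\cdot i=0$.

\begin{lem}\label{unique}
If $\Af_\nu$ has a canonical basis, then the form on $\f_\nu$ is positive definite and the basis is unique up to signs.
\end{lem}
\begin{proof}
Let $x=\sum c_\beta\beta\ne0$, and let $d$ be the largest degree of a coefficient. Then $(x,x)$ is positive of degree $2d$.

If $x=\beta'$ belongs to a second canonical basis, then $d=0$ and the $c_\beta$ are bar invariant elements of $\A$. Hence they are integers. So the two bases span the same lattice, and both are orthogonal for the positive definite form obtained modulo $\mathfrak m$. Let $y=c_\beta\beta$ be a nonzero term of $\beta'$, and let $m$ be the coefficient of $\beta'$ in $y$. In the lattice,
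\[
mN_{\beta'}=(\beta',y)=(y,y)\ge m^2N_{\beta'},
\]
with equality only if $y=m\beta'$. Thus $m=1$, $y=\beta'$ and $c_\beta=\pm1$.
\end{proof}

The next statement shows that allowing negative $N_\beta$ would give no further examples.

\begin{prop}\label{obstruction}
If the datum is not admissible, then for some $\nu$ the Gram determinant of every bar invariant $\A$-basis of $\Af_\nu$ is negative and has positive degree.
\end{prop}
\begin{proof}
Let $i\ne j$ violate admissibility. If $i\cdot j>0$, put $n=1$. Otherwise $i$ is real, and we take the least $n$ with $2\,i\cdot j+(n-1)\,i\cdot i>0$. In both cases $2\,i\cdot j+s\,i\cdot i<0$ for $0\le s<n-1$. Let $\nu=ni+j$.

The adjoint $\partial_k$ of left multiplication by $\theta_k$ satisfies $\partial_k(xy)=\partial_k(x)y+v^{k\cdot|x|}x\partial_k(y)$. Put $z_0=\theta_j$ and $z_{s+1}=z_s\theta_i-v^{i\cdot|z_s|}\theta_iz_s$. By induction,
\[
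\partial_iz_k=0,\qquad\partial_jz_k=c_k\theta_i^k,\qquad c_k=\prod_{s<k}(1-v^{2\,i\cdot j+s\,i\cdot i}).
\]
Hence the elements $\theta_i^{(n-k)}z_k/[k]^!_i$, $0\le k\le n$, are orthogonal, with norms in $c_k(1+\mathfrak m)$. They are unitriangular combinations of the monomials $\theta_i^{(n-k)}\theta_j\theta_i^{(k)}$. So these monomials are an $\A$-basis of $\Af_\nu$, with Gram determinant in $c_n(1+\mathfrak m)$. The element $c_n$ is negative of positive degree. The determinant of a change of bar invariant bases is a bar invariant unit of $\A$, hence $\pm1$.
\end{proof}

\section{The framed space $\TT$}\label{sec:T}

\subsection{Review of Demazure submodules}
In this subsection $\Gamma=\Z$ and $I$ is a Cartan datum in the sense of \cite{Lu}, with Weyl group $W$. Lusztig's basis $B$ is a canonical basis with all $N_b=1$, and it is stable under automorphisms of the datum \cite[14.2, 14.4]{Lu}. We need the following consequence of theorems of Kashiwara and Littelmann.

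\begin{prop}\label{demazure}
There is a map $w:B\to W$ such that, for every sequence $\bi$, the module $D(\bi)$ is spanned by those $b\in B$ for which $\bi$ has a subword that is a reduced word for $w(b)$.
\end{prop}
\begin{proof}
For $x\in W$ with reduced word $(i_1,\dots,i_k)$, let $B_x$ be the set of all $\tilde f_{i_1}^{a_1}\cdots\tilde f_{i_k}^{a_k}1$. By \cite[Proposition 3.2.5]{Ka93}, $B_x$ depends only on $x$, the set $B_x\cup\{0\}$ is stable under the $\tilde e_i$, and $B_x$ is a basis of $\K D(i_1,\dots,i_k)$. For regular dominant $\lambda$, the nonzero images of $B_x$ in the crystal $B(\lambda)$ are the Lakshmibai--Seshadri paths whose initial direction is at most $x$ in the Bruhat order \cite[Section 5]{Lit}, \cite{Ka96}. Choosing $\lambda$ so that $b$ has nonzero image, we obtain $w(b)$ such that $b\in B_x$ if and only if $w(b)\le x$.

Let $x$ be the Demazure product of $\bi$, that is, the largest element represented by a subword. We show that $D(\bi)=\A B_x$ by induction on the length of $\bi$. Write $\bi=(i,\bi')$, and let $x'$ correspond to $\bi'$. Either $x=s_ix'>x'$, or $x=x'$ has a reduced word beginning with $i$. In both cases $B_x=\bigcup_a\tilde f_i^aB_{x'}$ and $\K B_x=\sum_a\theta_i^a\K B_{x'}$. So $D(\bi)\subset\A B_x$.

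Conversely, let $b\in B_x$ with $\varepsilon_i(b)=n$. Then $b'=\tilde e_i^nb$ lies in $B_{x'}$. By \cite[14.3.2]{Lu}, $\theta_i^{(n)}b'-b$ is an $\A$-combination of basis elements with $\varepsilon_i>n$, and these lie in $B_x$. Descending induction on $n$ gives $b\in D(\bi)$.
\end{proof}

\subsection{Large and small parameters}\label{large}
For the rest of this section, $I$ is an admissible datum with nonzero form, and $\nu\in\N^I$ is fixed. Let $\gamma_0$ be the largest of the $|i\cdot j|$, and put
\[
\Gamma'=\{\gamma\in\Gamma:\ n|\gamma|<\gamma_0\text{ for all }n\in\N\}.
\]
A value of the form is \emph{small} if it lies in $\Gamma'$, and \emph{large} otherwise. Let $\K'\subset\K$ be the field attached to $\Gamma'$. Let $\mathfrak n$ consist of $0$ and the elements whose degree is less than every element of $\Gamma'$. Then $\mathfrak n$ is a $\K'$-subspace of $\K$ contained in $\mathfrak m$.

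Let $J$ be the set of real vertices $i$ with $i\cdot i$ large. For $i\in J$ every $n_{ij}$ is finite, so $i\cdot j$ is zero or large.

Choose a set $Y$ of \emph{labels} and a \emph{colour} map $\kappa:Y\to I\setminus J$ with $\nu_j$ labels of colour $j$. Let $G$ be the group of colour preserving permutations of $Y$. Put $\tilde I=J\sqcup Y$, and let $\kappa$ be the identity on $J$. We make $\tilde I$ a datum by $x\circ y=\kappa x\cdot\kappa y$, except that $a\circ a'=0$ for labels $a,a'$ such that $a=a'$ or $\kappa a\cdot\kappa a'$ is small. In $\tilde I$, commutation refers to $\circ$.

Let $\TT$ be the weight space of $\f(\tilde I)$ in which $i\in J$ occurs $\nu_i$ times and each label occurs once. Write $\langle\,,\rangle$ for its form. A sequence in $\tilde I$ is \emph{strict} if each label occurs exactly once. It then determines an ordering of $Y$, its \emph{label order}. For a strict sequence $\bs$ we write $D(\bs)$ for the part of the Demazure submodule lying in $\TT$.

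\begin{lem}\label{framed}
The space $\TT$ has a bar invariant basis $\BB$, permuted by $G$, such that $\langle b,b'\rangle\in\delta_{bb'}+\mathfrak n$. There are a Coxeter group $W$ with generators indexed by $\tilde I$ and a $G$-equivariant map $w:\BB\to W$ with the following properties.
\begin{itemize}
\item[(a)] For $a\in Y$ and $x\ne a$, the order of $s_as_x$ is $2$ if $a\circ x=0$, and is infinite otherwise.
\item[(b)] For strict $\bs$, the module $D(\bs)$ is spanned over $\A$ by those $b$ for which $\bs$ has a subword that is a reduced word for $w(b)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $J_1,\dots,J_p$ be the connected components of $J$. For $i\in J_c$ the elements $i\cdot i/2$ are commensurable. So they generate a cyclic group, with a generator $\delta_c>0$. Dividing $\circ$ by $\delta_c$ on pairs that involve $J_c$, and giving the labels square $2$ and mutual pairing $0$, makes $J_c\sqcup Y$ a Cartan datum. Let $\TT_c$ be the corresponding weight space of its algebra, with $v^{\delta_c}$ substituted for $v$. It carries Lusztig's basis.

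Identify two orderings of $Y$ if they agree on all noncommuting pairs. Let $\TT_0$ have the resulting equivalence classes as a basis. The pairing of two of them is the product of $v^{a\circ a'}$ over the pairs on which they disagree.

For a word $u$, let $u_c$ be its subword in $J_c\sqcup Y$, and let $u_0$ be the class of its label order. A permutation in \eqref{form} is the same as a choice of one permutation for each $u_c$, and its contribution factors accordingly. So
\[
u\longmapsto u_0\otimes u_1\otimes\cdots\otimes u_p
\]
preserves the forms. The product basis of $\bigotimes_c\TT_c$ is orthonormal modulo $\mathfrak n$, so the target is positive definite. Hence the map induces an embedding of $\TT$.

The image of $D(\bs)$ is the product of one basis vector of $\TT_0$ with the Demazure submodules of the subsequences $\bs_c$. By Proposition \ref{demazure} it is spanned by product basis vectors $b=(b_0,\dots,b_p)$. Let $\BB$ be the set of all those that occur for some $\bs$. It is a basis of $\TT$ with the properties in the first sentence.

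Neither the set of these tuples nor the condition $b\in D(\bs)$ depends on the $\delta_c$ or on the nonzero values $a\circ a'$. Replace each $\delta_c$ by $4$, each nonzero $a\circ a'$ by $-2$, and each $a\circ a$ by $2$. This makes $\tilde I$ a Cartan datum over $\Z$. On an edge containing a label the product of the two Cartan numbers is at least $4$, so its Weyl group $W$ satisfies (a). The argument above applies to this datum too, and by Lemma \ref{unique} the tuples give Lusztig's basis up to signs. Proposition \ref{demazure} now provides $w$ satisfying (b). Equivariance follows from $gD(\bs)=D(g\bs)$.
\end{proof}

\subsection{Blocks}
By a \emph{reduced word of $b\in\BB$} we mean a reduced word for $w(b)$. One of them is a subword of a strict sequence, and it contains every label because $b$ lies in its Demazure submodule. By Lemma \ref{framed}(a), the only braid moves that involve a label are commutations. So all reduced words of $b$ are strict.

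Let $C(b)$ be the set of their label orders. By Lemma \ref{framed}(b), the span of the words with label order $\sigma$ has the basis $\{b:\sigma\in C(b)\}$.

For distinct labels $a,a'$ of the same colour, write $a\sim a'$ if, in a reduced word of $b$, the label $a$ commutes with $a'$ and with every letter between them. Put also $a\sim a$.

\begin{lem}\label{blocks}
The relation $\sim$ is an equivalence relation that does not depend on the reduced word. Call its equivalence classes the \emph{blocks} of $b$.
\begin{itemize}
\item[(a)] The blocks of a given colour are totally ordered, so that in every reduced word all labels of an earlier block precede all labels of a later one.
\item[(b)] The stabilizer $H_b$ of $b$ in $G$ is the product of the symmetric groups of the blocks.
\end{itemize}
\end{lem}
\begin{proof}
A third letter commutes with $a$ if and only if it commutes with $a'$. So for a fixed word $\sim$ is an equivalence relation, whose classes are intervals among the labels of one colour.

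Any two reduced words are related by braid moves. A move within $J$ takes place entirely between $a$ and $a'$ or entirely outside. Any other move is a commutation, and it can carry a third letter past $a$ or $a'$ only if that letter commutes with both. Finally, a move exchanges $a$ and $a'$ only if $a\sim a'$. This proves the independence and (a).

Let $\bj$ be a reduced word of $b$. If $a\sim a'$, their transposition fixes every monomial in $D(\bj)$, and hence fixes $b$. Conversely, if $gb=b$, then $g$ fixes $w(b)$. So $g$ permutes the blocks of each colour preserving their order, and therefore fixes each of them.
\end{proof}

Fix a total order on the labels of each colour. An ordering of $Y$ is \emph{standard} if it induces these orders, and $b$ is \emph{standard} if $C(b)$ contains a standard ordering. By Lemma \ref{blocks}, each $G$-orbit in $\BB$ contains exactly one standard element. If $b$ is standard, then every ordering in $C(b)$ is $H_b$-conjugate to a standard one.

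Let $I_b$ be the set of blocks of $b$, and let $\nu_b\in\N^{I_b}$ record their sizes. Define
\[
X\cdot X'=\begin{cases}\kappa X\cdot\kappa X'&\text{if this is small, and $X=X'$ or $\kappa X\ne\kappa X'$,}\\0&\text{otherwise.}\end{cases}
\]
Then $I_b$ is an admissible datum over $\Gamma'$, and its nonzero values lie in fewer classes than those of $I$. If $j\notin J$ and $j\cdot j$ is large, then labels of colour $j$ do not commute, so their blocks are singletons.

\section{The canonical basis}\label{sec:B}

\subsection{The maps $\Phi_b$}
We keep the notation of Section \ref{sec:T}. For orderings $\sigma,\tau$ of $Y$, let $q(\sigma,\tau)\in\K'$ be the product of $v^{\kappa a\cdot\kappa a'}$ over the pairs of labels on which they disagree and for which $\kappa a\cdot\kappa a'$ is small. Let $u,u'$ be words of $\TT$ with label orders $\sigma,\tau$. Sorting the permutations in \eqref{form} by their effect on the labels gives
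\begin{equation}\label{key}
(\kappa u,\kappa u')=\sum_{g\in G}q(\sigma,g\tau)\,\langle u,gu'\rangle .
\end{equation}
So a combination of words with one label order that vanishes in $\TT$ has image zero in $\f_\nu$.

For $\sigma\in C(b)$ we may therefore define $b_\sigma\in\f_\nu$: write $b$ as a combination of words with label order $\sigma$, and apply $\kappa$. The element $b_\sigma$ is bar invariant, and $(gb)_{g\sigma}=b_\sigma$.

For any ordering $\rho$ of $Y$, let $[\rho]\in\f(I_b)_{\nu_b}$ be the word obtained by replacing each label by its block. Let $V_b$ be the $\K$-span of the $[\sigma]$ with $\sigma\in C(b)$.

\begin{lem}\label{phi}
There is a linear map $\Phi_b:V_b\to\f_\nu$ with $\Phi_b([\sigma])=b_\sigma$, and it commutes with the bar involution. Let $b,b'$ be standard, and let $x\in V_b$ and $x'\in V_{b'}$ be $\K'$-combinations of the spanning words. Then
\[
(\Phi_bx,\Phi_{b'}x')\in\delta_{bb'}(x,x')+\mathfrak n .
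\]
\end{lem}
\begin{proof}
Let $\sigma\in C(b)$, and let $\rho$ be any ordering. Then
\begin{equation}\label{sum}
\sum_{h\in H_b}q(\sigma,h\rho)=v^{\gamma(\rho)}\,([\sigma],[\rho]).
\end{equation}
Indeed, the terms on the two sides correspond, except for the contribution of pairs of labels of the same colour in different blocks. By Lemma \ref{blocks}(a), that contribution $v^{\gamma(\rho)}$ depends neither on $\sigma$ nor on $h$, and it equals $1$ if $\rho\in C(b)$.

By \eqref{key} and \eqref{sum}, for every word $u'$ with label order $\tau$,
\[
(b_\sigma,\kappa u')=\sum_{g\in H_b\backslash G}\langle b,gu'\rangle\,v^{\gamma(g\tau)}\,([\sigma],[g\tau]).
\]
So a linear relation among the $[\sigma]$ holds among the $b_\sigma$. Thus $\Phi_b$ exists, and it commutes with the bar involution. By \eqref{key} again,
\begin{equation}\label{gram}
(b_\sigma,b'_\tau)=\sum_{g\in G}q(\sigma,g\tau)\,\langle b,gb'\rangle .
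\end{equation}
Modulo $\mathfrak n$ only the terms with $gb'=b$ remain. They occur only if $b=b'$, and then their sum is $([\sigma],[\tau])$ by \eqref{sum}.
\end{proof}

\begin{lem}\label{integral}
For every sequence $\bi$ in $I$,
\[
D(\bi)_\nu=\sum_{b\ \mathrm{standard}}\Phi_b(E_b(\bi)),
\]
where $E_b(\bi)\subset V_b$ is a sum of modules $D(\mathbf X)_{\nu_b}$ for certain sequences $\mathbf X$ in $I_b$. As $\bi$ varies, the $E_b(\bi)$ span $V_b$.
\end{lem}
\begin{proof}
An \emph{expansion} of $\bi$ is a strict sequence $\bs$ obtained by replacing each term $j\notin J$ by a possibly empty list of labels of colour $j$. Call these lists \emph{cells}. Let $\sigma(\bs)$ be the label order, and let $n(\bs)$ be the product over the cells of $[m]_j^!$, where $m$ is the size of the cell and $j$ its colour. Grouping the monomials of $D(\bi)_\nu$ by their exponents outside $J$, and using Lemma \ref{framed}(b), we get
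\[
D(\bi)_\nu=\sum_\bs\ \sum_{b\in\BB\cap D(\bs)}\A\,n(\bs)^{-1}b_{\sigma(\bs)} .
\]
Since $G$ permutes the expansions, we may restrict to standard $b$.

Fix $b\in D(\bs)$, and choose a subword $\bj$ of $\bs$ that is a reduced word of $b$. The cells are contiguous in $\bj$. If $j\cdot j$ is small, the labels in a cell of colour $j$ commute, so they lie in one block. Form a sequence $\mathbf X$ in $I_b$ by reading the cells in order. For a nonempty cell with $j\cdot j$ small, write its block. For a cell with $j\cdot j$ large, write the singleton blocks of its labels. Then $n(\bs)^{-1}[\sigma(\bs)]$ is a monomial of $D(\mathbf X)_{\nu_b}$.

Any other monomial of $D(\mathbf X)_{\nu_b}$ has the form $n(\bs')^{-1}[\sigma(\bs')]$, where the expansion $\bs'$ is obtained by redistributing the labels of each block among the cells that this block occupies in $\bs$. Every letter of $\bj$ between two such cells commutes with the labels of the block. This stays true while labels are moved, since it depends only on colours. So the redistribution turns $\bj$ into another reduced word of $b$, which is a subword of $\bs'$. Hence $b\in D(\bs')$.

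It follows that $D(\mathbf X)_{\nu_b}\subset V_b$ and that $\Phi_b$ maps it into $D(\bi)_\nu$. Let $E_b(\bi)$ be the sum of these modules over $\bs$. For the last assertion, take $\bi=\kappa\bj$ for each reduced word $\bj$ of $b$.
\end{proof}

\subsection{The canonical basis of $\f$}

\begin{thm}\label{main}
For a datum over a totally ordered abelian group, the following are equivalent.
\begin{itemize}
\item[(a)] The datum is admissible.
\item[(b)] The form on $\f$ is positive definite.
\item[(c)] Every $\Af_\nu$ has a canonical basis $\B_\nu$.
\end{itemize}
In this case $\B_\nu$ is unique up to signs, and each $D(\bi)_\nu$ is spanned by a subset of $\B_\nu$. If $\nu_i\le1$ for all $i$ with $i\cdot i=0$, then $N_\beta=1$ for all $\beta\in\B_\nu$.
\end{thm}
\begin{proof}
Lemma \ref{unique} gives (c)$\Rightarrow$(b) and the uniqueness. Proposition \ref{obstruction} gives (b)$\Rightarrow$(a). We prove the other assertions by induction on the number of classes of nonzero values $i\cdot j$. If there are none, $\f$ is a polynomial algebra, and $\B_\nu$ consists of $\prod_i\theta_i^{\nu_i}$, which has norm $\prod_i\nu_i!$.

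Otherwise apply the induction hypothesis to each datum $I_b$ over $\Gamma'$, and extend scalars. By Lemma \ref{integral}, $V_b$ is spanned by a subset $\B^b$ of the canonical basis of $\f(I_b)_{\nu_b}$. Each $E_b(\bi)$ is the $\A$-span of a subset of $\B^b$, and these subsets cover $\B^b$. Put
\begin{equation}\label{basis}
\B_\nu=\{\Phi_b(\beta'):\ b\text{ standard},\ \beta'\in\B^b\}.
\end{equation}
By Lemma \ref{phi}, these elements are bar invariant and almost orthogonal, with $N_{\Phi_b(\beta')}=N_{\beta'}$. In particular they are linearly independent. By Lemma \ref{integral}, they lie in $\Af_\nu$ and each $D(\bi)_\nu$ is spanned by some of them. So they form a canonical basis.

Finally, if $X\cdot X=0$, then $X$ is a singleton or its colour $j$ satisfies $j\cdot j=0$. So the hypothesis of the last assertion passes from $\nu$ to $\nu_b$.
\end{proof}

From now on $\B=\bigsqcup_\nu\B_\nu$ denotes the basis \eqref{basis}, with the signs given by the construction. For an element $\beta$ of any of our bases, $c_\beta(u)$ denotes its coefficient in a word $u$. It is bar invariant.

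\begin{ex}
Let $\Gamma=\Z\epsilon_1\oplus\Z\epsilon_2$, where $\epsilon_2>n\epsilon_1>0$ for all $n\ge1$. Let $I=\{i,j\}$ with $i\cdot i=2\epsilon_2$, $j\cdot j=2\epsilon_1$ and $i\cdot j=-\epsilon_2$. Then $v_i$ and $v_j$ are independent, $n_{ij}=1$ and $n_{ji}=\infty$. For $\nu=2i+2j$, the space $\TT$ is a weight space in type $A_3$, with basis
\[
\theta_i^{(2)}\theta_a\theta_{a'},\quad\theta_a\theta_{a'}\theta_i^{(2)},\quad\theta_i\theta_a\theta_{a'}\theta_i,\quad\theta_a\theta_i^{(2)}\theta_{a'},\quad\theta_{a'}\theta_i^{(2)}\theta_a .
\]
The first three have one block, and the last two are conjugate and have two blocks. So $\B_\nu$ consists of $\theta_i^{(2)}\theta_j^{(2)}$, $\theta_j^{(2)}\theta_i^{(2)}$, $\theta_i\theta_j^{(2)}\theta_i$ and $\theta_j\theta_i^{(2)}\theta_j$.
\end{ex}

\subsection{Change of parameters}

\begin{lem}\label{special}
Given an admissible datum and finitely many weights, there is a finite set $\Sigma\subset\Gamma$ with the following property. If a homomorphism $\varphi:\Gamma\to\Z$ preserves the signs of the elements of $\Sigma$, then in these weights $\varphi$ carries $\B$ to a canonical basis for the datum $\varphi(i\cdot j)$. The structure constants and the $c_\beta(u)$ specialize accordingly.
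\end{lem}
\begin{proof}
Put the $i\cdot i$ in $\Sigma$, and write each $\beta$ as an $\A$-combination of monomials. Bar invariance, the expansion of each monomial in $\B$, and the formulas for products and coproducts all say that certain elements pair to zero with all words. These are identities in $\A$ localized at quantum integers, so $\varphi$ preserves them.

Almost orthogonality says that $(\beta,\beta')-\delta_{\beta\beta'}N_\beta=x/y$, where $x,y\in\A$, the element $y$ is a product of quantum integers, and $\deg x<\deg y$. It is preserved if $\Sigma$ contains the differences of the exponents occurring in $x$ and $y$.
\end{proof}

\section{A categorification of $\Af$}\label{sec:R}

\subsection{The algebra $R_\nu$}
An admissible datum is \emph{locally symmetric} if all its vertices are real and $n_{ij}=n_{ji}$ whenever both are finite. We assume this throughout the section. For each such finite pair choose $h_{ij},h_{ji}\in\N$ with sum $n_{ij}$. Put $Q_{ii}=0$, and for $i\ne j$ put
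\begin{equation}\label{Q}
Q_{ij}(y,y')=\begin{cases}
(y-y')^{h_{ij}}(y'-y)^{h_{ji}}&\text{if }n_{ij}=n_{ji}<\infty,\\
y^{n_{ij}}&\text{if }n_{ij}<n_{ji}=\infty,\\
y'^{\,n_{ji}}&\text{if }n_{ji}<n_{ij}=\infty,\\
0&\text{if }n_{ij}=n_{ji}=\infty.
\end{cases}
\end{equation}

Let $R_\nu$ be the quiver Hecke algebra over $\mathbb C$ of these polynomials \cite{KL1, R08}. It has orthogonal idempotents $1_u$ with sum $1$, indexed by the words $u=(i_1,\dots,i_n)$ of weight $\nu$, together with dots $y_k$ and crossings $\psi_k$. Dots commute with each other and with the $1_u$. Distant crossings commute, and $\psi_k1_u=1_{s_ku}\psi_k$. The remaining relations are
\begin{align*}
(\psi_ky_l-y_{s_k(l)}\psi_k)1_u&=\delta_{i_k,i_{k+1}}(\delta_{l,k+1}-\delta_{l,k})1_u,\\
\psi_k^21_u&=Q(y_k,y_{k+1})1_u,\\
(\psi_{k+1}\psi_k\psi_{k+1}-\psi_k\psi_{k+1}\psi_k)1_u&=\delta_{i_k,i_{k+2}}\frac{Q(y_k,y_{k+1})-Q(y_{k+2},y_{k+1})}{y_k-y_{k+2}}1_u,
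\end{align*}
where $Q=Q_{i_k,i_{k+1}}$. The algebra is $\Gamma$-graded by $\deg y_k1_u=i_k\cdot i_k$ and $\deg\psi_k1_u=-i_k\cdot i_{k+1}$.

We use three known facts.
\begin{itemize}
\item[(R1)] For any polynomials with $Q_{ij}(y,y')=Q_{ji}(y',y)$, and any choice of one reduced word for each permutation $\pi$, the elements $\psi_\pi y_1^{m_1}\cdots y_n^{m_n}1_u$ form a basis \cite[Theorem 3.7]{R08}.
\item[(R2)] Take a Cartan datum over $\Z$ and homogeneous $Q_{ij}$ in which $y^{n_{ij}}$ and $y'^{\,n_{ji}}$ have nonzero coefficients. Then there are $\dim\f_\nu$ simple graded modules up to shift \cite{KL2}, \cite[Theorem 3.1]{KK}.
\item[(R3)] For a symmetric Cartan datum over $\Z$ and the polynomials \eqref{Q}, the simple graded modules are the shifts of modules $L_b$, $b\in B$, such that $1_uL_b$ has graded dimension $c_b(u)$ \cite{VV, R12}.
\end{itemize}

\subsection{Simple modules}

\begin{prop}\label{simple}
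For each $\beta\in\B_\nu$ there is a graded $R_\nu$-module $M_\beta$, simple as an ungraded module, such that $1_uM_\beta$ has graded dimension $c_\beta(u)$ for all $u$.
\end{prop}
\begin{proof}
We use the same induction as in Theorem \ref{main}; the empty datum is trivial. Write $\beta=\Phi_b(\beta')$ with $b=(b_0,\dots,b_p)$ standard. The datum $I_b$ is locally symmetric. With the inherited $h_{ij}$, induction gives a module $N=M_{\beta'}$ over its algebra $R'$.

\emph{Step 1: a module for $b$.}
The Cartan data $J_c\sqcup Y$ are now symmetric. Replacing each $\delta_c$ by $1$, each nonzero $a\circ a'$ by $-1$ and each $a\circ a$ by $2$ makes $\tilde I$ a symmetric Cartan datum as well. As in Lemma \ref{framed}, $\BB$ becomes its canonical basis up to signs. Let $\tilde R$ be its quiver Hecke algebra in the weight of $\TT$. Here and for $J_c\sqcup Y$ we keep the polynomials within $J$, and take $Q_{ia}=(y-y')^{n_{i,\kappa a}}$ for $i\in J$ and $a\in Y$.

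Let $L_{b_c}$ be given by (R3), with degrees multiplied by $\delta_c$. The dot on a label is central of positive degree, so it acts on $L_{b_c}$ by zero. Put
\[
L=\bigoplus_{u:\ u_0=b_0}\ \bigotimes_{c=1}^p1_{u_c}L_{b_c}.
\]
Let dots on labels and crossings of noncommuting labels act by zero. Let any other generator act on each factor $c$ such that $J_c\sqcup Y$ contains the letters involved, and as the identity on the other factors.

This is an $\tilde R$-module. A relation involving a crossing of noncommuting labels reads $0=0$. Any other relation can be checked factor by factor, and a polynomial term other than $1$ involves only one factor. The graded dimension of $1_uL$ is $c_b(u)$. So $L$ has the character of a simple $\tilde R$-module by (R3), and is therefore simple.

Call $u$ \emph{supported} if $1_uL\ne0$. The set of supported words is $H_b$-stable, and their label orders are exactly the elements of $C(b)$. A supported word $u$ satisfies $b\in D(u)$, so it contains a reduced word of $b$. Hence
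\begin{itemize}
\item[$(*)$] two labels of the same colour in a supported word lie in one block if every letter between them commutes with them.
\end{itemize}

\emph{Step 2: the module $M$.}
Each word $u$ of weight $\nu$ has a unique lift $\tilde u$ to $\tilde I$ with standard label order $\sigma_u$. Put
\[
M=\bigoplus_u1_{\tilde u}L\otimes1_{[\sigma_u]}N .
\]
Since $u=\sum_{b'}c_{b'}(\tilde u)\,b'_{\sigma_u}$ and all $b'$ in this sum are standard, the summand of $u$ has graded dimension $c_b(\tilde u)\,c_{\beta'}([\sigma_u])=c_\beta(u)$.

We call a strand of $u$ a $J$-strand or a label, as in $\tilde u$. Let the generators of $R_\nu$ act as follows, where in $N$ positions are counted among the labels only.
\begin{center}
\begin{tabular}{ll}
dot on a $J$-strand&$y\otimes1$\\
dot on a label&$1\otimes y$\\
crossing involving a $J$-strand&$\psi\otimes1$\\
crossing of labels of different colours&$\psi\otimes\psi$\\
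crossing of labels of the same colour&$1\otimes\psi$
\end{tabular}
\end{center}
In the last line the two labels lie in one block by $(*)$. The generators act with the correct degrees.

The relations involving dots and distant crossings are immediate. For the quadratic relation there are four cases.
\begin{itemize}
\item For two $J$-strands it is the relation in $L$.
\item For $i\in J$ and a label of colour $j$, the square on $L$ is $y^{n_{ij}}=Q_{ij}$, because the dot on the label acts by zero.
\item For commuting labels it is the relation in $N$, because their crossing on $L$ is an involution.
\item For noncommuting labels both sides vanish.
\end{itemize}

Now consider the braid relation on three adjacent strands. If at most one is a label, it is the relation in $L$.

Suppose that exactly two are labels. The right side of the relation is then zero, since $Q_{ji}$ does not involve its first variable when $i\in J$ and $j\notin J$. If the labels have different colours, both products are the same operator on $L$, tensored with one crossing on $N$. If the colours are $(j,j,i)$ or $(i,j,j)$, both products move the $J$-strand past the two labels on $L$ and apply one crossing on $N$. If the colours are $(j,i,j)$ and the labels lie in one block, both products equal $y^{n_{ij}}\otimes\psi$, where $y$ is the dot on the $J$-strand. If they lie in different blocks, both products factor through a word that is not supported, by $(*)$.

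Suppose finally that all three are labels. If two of them do not commute, all terms vanish. Otherwise the crossings on $L$ satisfy the relations of the symmetric group. So the two products act on $L$ by the same operator, which is the identity when the outer colours agree. By $(*)$, labels of equal colour among the three lie in one block. The relation therefore follows from the relation in $N$.

\emph{Step 3: simplicity.}
The module $M$ is nonzero, since $\beta$ occurs in some word. For $\sigma\in C(b)$, let $1_\sigma\in\tilde R$ be the sum of the idempotents with label order $\sigma$. By (R1), $1_\sigma\tilde R1_\sigma$ is spanned by diagrams in which labels do not cross. It acts irreducibly on $1_\sigma L$. Hence a submodule of $M$ has the form
\[
\bigoplus_\sigma1_\sigma L\otimes N_\sigma,\qquad N_\sigma\subset1_{[\sigma]}N,
\]
where $\sigma$ runs over the standard orderings in $C(b)$. Let $e\in R'$ be the sum of the corresponding $1_{[\sigma]}$. Since $eN$ is a simple $eR'e$-module, it suffices to show that $\bigoplus N_\sigma$ is stable under $eR'e$. It is stable under dots.

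Let $\pi$ be a permutation carrying $[\sigma]$ to $[\tau]$, with $\sigma,\tau\in C(b)$ standard. Then $\pi$ carries $\sigma$ to an ordering $\tau'\in H_b\tau\subset C(b)$. Since $L$ is simple, some basis element (R1) of $1_{\tau'}\tilde R1_\sigma$ acts nontrivially on $L$. Its crossings of labels form a reduced word for $\pi$, and each of them exchanges commuting labels in a supported word.

Using $H_b$, make that supported word standard. The corresponding crossing of $R_\nu$ acts there as an injective map tensored with a crossing of $R'$. So this crossing of $R'$ maps the relevant subspace $N_{\sigma_1}$ into the next one, $N_{\sigma_2}$. Thus $\psi_\pi N_\sigma\subset N_\tau$ for some reduced word of $\pi$. By (R1), $\bigoplus N_\sigma$ is stable under $eR'e$.
\end{proof}

\begin{prop}\label{all}
Every simple graded $R_\nu$-module is a shift of exactly one $M_\beta$.
\end{prop}
\begin{proof}
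Let $n$ be the height of $\nu$. The symmetric polynomials in $y_1,\dots,y_n$ without constant term are central. They kill every simple graded module, since such a module has a lowest degree by (R1). Let $\bar R_\nu$ be the finite-dimensional quotient by the ideal they generate. This ideal contains all monomials in the dots of sufficiently large total degree. So $\bar R_\nu$ depends only on the $Q_{ij}$ modulo monomials of large total degree, with a bound depending only on $n$.

The radical of $\bar R_\nu$ is graded, and the grading of a simple module is unique up to shift. The $M_\beta$ have linearly independent graded characters, so they are pairwise nonisomorphic as ungraded modules. It is therefore enough to show that $\bar R_\nu$ has $|\B_\nu|$ simple modules.

The indexing set in \eqref{basis} depends only on the $n_{ij}$ and on the relative order of the classes of the nonzero $i\cdot j$. Number these classes $1,\dots,\ell$ in increasing order. Without changing $|\B_\nu|$ or the $Q_{ij}$, we may take $\Gamma=\Z^\ell$ with a basis $\epsilon_1,\dots,\epsilon_\ell$, each positive and infinitely smaller than the next, and assume that
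\begin{itemize}
\item $i\cdot i=2\epsilon_k$ if $i\cdot i$ is in class $k$;
\item $i\cdot j=-\epsilon_k$ if $i\cdot j$ is in class $k$ and $n_{ij}=n_{ji}=\infty$.
\end{itemize}
The other values are determined by the finite $n_{ij}$.

For a large integer $m$, the map $\epsilon_k\mapsto m^k$ gives a Cartan datum over $\Z$. Its Cartan numbers $n'_{ij}$ equal $n_{ij}$ when $n_{ij}$ is finite, and are at least $m$ otherwise. By Lemma \ref{special}, its weight space has dimension $|\B_\nu|$. In the last three cases of \eqref{Q}, replace $Q_{ij}$ by $y^{n'_{ij}}+y'^{\,n'_{ji}}$. This does not change $\bar R_\nu$, and (R2) applies.
\end{proof}

\subsection{Positivity}
By (R1) and Dickson's lemma, the graded pieces of $R_\nu$ are finite-dimensional. So finitely generated graded projective modules have the Krull--Schmidt property. Let $P_\beta$ be the graded projective cover of $M_\beta$. Let $K_0(R)$ be the sum over $\nu$ of the split Grothendieck groups, where $v^\gamma$ lowers degrees by $\gamma$.

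\begin{thm}\label{cat}
For a locally symmetric datum, the assignment $\beta\mapsto[P_\beta]$ is an isomorphism of twisted bialgebras $\Af\simeq K_0(R)$, where the operations on $K_0(R)$ are induction and restriction. In particular, for $\beta,\beta'\in\B$,
\[
\beta\beta'\in\N[\Gamma]\,\B,\qquad r(\beta)\in\N[\Gamma]\,(\B\otimes\B).
\]
\end{thm}
\begin{proof}
The map is an isomorphism of $\A$-modules by Proposition \ref{all}. By Proposition \ref{simple}, $[R_\nu1_u]=\sum_\beta c_\beta(u)[P_\beta]$, so a word $u$ is sent to $[R_\nu1_u]$. Induction concatenates words. By (R1), the restriction of $R_\nu1_u$ is the sum of the projective modules of the pairs of complementary subwords, with the shifts given by $r(u)$. Since words span $\f$, the map respects both operations. Positivity follows by decomposing induced and restricted projective modules into indecomposables.
\end{proof}

\section{Specialization}\label{sec:S}

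In this section a Cartan datum is one over $\Z$, and its canonical basis is Lusztig's. A \emph{formula} of weight $\nu$ is a finite combination of formal monomials $\theta_{i_1}^{(a_1)}\cdots\theta_{i_k}^{(a_k)}$ of weight $\nu$, whose coefficients are integral Laurent polynomials in symbols $v_i$ and $v^{i\cdot j}$. It can be evaluated at any Cartan datum on $I$.

\begin{thm}\label{classical}
\begin{itemize}
\item[(a)] For each $I$ and $\nu\in\N^I$ there is a finite set of formulas such that, for every Cartan datum on $I$, each canonical basis element of weight $\nu$ is the value of one of them.
\item[(b)] For each $h$ there is a constant $C$ with the following property. Suppose that, whenever $i\cdot j\ne0$ and $i\cdot i>j\cdot j$, we have $i\cdot i>C\,(j\cdot j)$. Then the structure constants of multiplication and comultiplication in weights of height at most $h$ lie in $\N[v^{\pm1}]$.
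\end{itemize}
\end{thm}
\begin{proof}
Consider a sequence of Cartan data on $I$ and a nonprincipal ultrafilter on $\N$. Let $\Gamma$ be the subgroup of the ultrapower of $\Z$ generated by the sequences $i\cdot i/2$ and $i\cdot j$. We obtain a datum over $\Gamma$ with all vertices real. It is admissible, because each sequence of Cartan numbers is constant or tends to infinity along the ultrafilter.

The group $\Gamma$ is free of finite rank. Choosing representatives of a basis gives homomorphisms $\varphi_n:\Gamma\to\Z$ such that $(\varphi_n(\gamma))_n$ represents $\gamma$. For almost all $n$, the map $\varphi_n$ recovers the $n$-th datum and preserves the signs of a given finite set. By Theorem \ref{main} and Lemmas \ref{special} and \ref{unique}, in finitely many given weights $\B$ specializes up to signs to the canonical basis of the $n$-th datum, for almost all $n$.

(a) There are countably many formulas. If no finite set suffices, choose the $n$-th datum to have a basis element not given by the first $n$ formulas. But the finitely many formulas for $\pm\B_\nu$ work for infinitely many $n$, a contradiction.

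(b) Otherwise there is a counterexample with $C=n$ for every $n$. Restricting to the support of the weight and passing to a subsequence, we may fix $I$. Suppose that $n_{ij}$ and $n_{ji}$ are finite and nonzero in the limit. Then the ratio of $i\cdot i$ to $j\cdot j$ is almost always equal to $n_{ji}/n_{ij}$, so it is $1$. The limit is therefore locally symmetric. By Theorem \ref{cat}, the specialized basis has positive structure constants for almost all $n$.

It remains to compare signs. The specialized basis contains $1$ and the $\theta_i$. Each element $b\ne1$ of Lusztig's basis occurs with coefficient $[k]_i^!$ in some $\theta_i^kb'$, where $k>0$ and $b'$ is in Lusztig's basis \cite[14.3.2, 14.4]{Lu}. By positivity and induction on the height, $b$ belongs to the specialized basis. This contradicts the choice of the data.
\end{proof}

\begin{ex}
In rank two the bound is explicit and involves only one coordinate of the weight. Let $I=\{i,j\}$ be a Cartan datum. Then positivity holds in every weight $\nu$ with
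\[
\nu_j(\nu_j-1)\,(j\cdot j)<i\cdot i .
\]
Indeed, specialize the locally symmetric datum with $i\cdot i=2\epsilon_2$, $j\cdot j=2\epsilon_1$ and $i\cdot j=-n_{ij}\epsilon_2$. Its basis consists of the elements $b_\sigma/\prod_X[\,|X|\,]_j^!$, where $X$ runs over the blocks of $b$. After specialization, $q(\sigma,g\tau)$ in \eqref{gram} has degree at most $\nu_j(\nu_j-1)(j\cdot j)/2$, while $\langle b,gb'\rangle-\delta_{b,gb'}$ has degree at most $-(i\cdot i)/2$. So the specialized elements remain almost orthonormal. The proofs of Lemma \ref{special} and Theorem \ref{classical}(b) then apply.
\end{ex}

\begin{thebibliography}{99}
\bibitem{BI} C. Bonnaf\'e and L. Iancu, \emph{Left cells in type $B_n$ with unequal parameters}, Represent. Theory 7 (2003).
\bibitem{Cui} W. Cui, \emph{On crystal bases of two-parameter $(v,t)$-quantum groups}, arXiv:1411.4727.
\bibitem{FL} Z. Fan and Y. Li, \emph{Two-parameter quantum algebras, canonical bases and categorifications}, arXiv:1303.2429.
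\bibitem{FH} J. Fang and X. He, \emph{Canonical bases of tensor products and positivity properties}, arXiv:2510.12154.
\bibitem{FLan} J. Fang and Y. Lan, \emph{Canonical bases of tensor products of integrable highest weight modules arising from framed constructions}, arXiv:2504.14199.
\bibitem{HPR} N. Hu, Y. Pei and M. Rosso, \emph{Multi-parameter quantum groups and quantum shuffles (I)}, arXiv:0811.0129.
\bibitem{JKK} K. Jeong, S.-J. Kang and M. Kashiwara, \emph{Crystal bases for quantum generalized Kac--Moody algebras}, Proc. London Math. Soc. 90 (2005).
\bibitem{JMY} N. Jing, K. Misra and H. Yamane, \emph{Kostant--Lusztig $\mathbb A$-bases of multiparameter quantum groups}, arXiv:1709.08572.
\bibitem{KK} S.-J. Kang and M. Kashiwara, \emph{Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math. 190 (2012).
\bibitem{KS} S.-J. Kang and O. Schiffmann, \emph{Canonical bases for quantum generalized Kac--Moody algebras}, Adv. Math. 200 (2006).
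\bibitem{Ka91} M. Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. 63 (1991).
\bibitem{Ka93} M. Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. 71 (1993).
\bibitem{Ka96} M. Kashiwara, \emph{Similarity of crystal bases}, Contemp. Math. 194 (1996).
\bibitem{KL1} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory 13 (2009).
\bibitem{KL2} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups II}, Trans. Amer. Math. Soc. 363 (2011).
\bibitem{Li} Y. Li, \emph{Tensor product varieties, perverse sheaves, and stability conditions}, Selecta Math. 20 (2014).
\bibitem{Lit} P. Littelmann, \emph{A Littlewood--Richardson rule for symmetrizable Kac--Moody algebras}, Invent. Math. 116 (1994).
\bibitem{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
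\bibitem{Lu03} G. Lusztig, \emph{Hecke algebras with unequal parameters}, CRM Monograph Series 18, 2003.
\bibitem{R08} R. Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.
\bibitem{R12} R. Rouquier, \emph{Quiver Hecke algebras and 2-Lie algebras}, Algebra Colloq. 19 (2012).
\bibitem{Ts} S. Tsuchioka, answer to \emph{When does Lusztig's canonical basis have non-positive structure coefficients?}, MathOverflow.
\bibitem{VV} M. Varagnolo and E. Vasserot, \emph{Canonical bases and KLR-algebras}, J. Reine Angew. Math. 659 (2011).
\bibitem{We} B. Webster, \emph{Knot invariants and higher representation theory}, Mem. Amer. Math. Soc. 250 (2017).
\end{thebibliography}

\end{document}
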